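\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\operatorname{Reg}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

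\begin{document}

\title[Mass minimizing real currents]{Structure and regularity of mass minimizing real currents with density bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a mass minimizing cycle with real coefficients, whose density is locally bounded away from zero, is a locally finite positive combination of area minimizing integral cycles. The codimension is arbitrary. In particular, the singular set of such a cycle has codimension at least two. This extends Almgren's partial regularity theorem to real multiplicities, and it extends the structure theorem of King and Harvey--King from complex geometry to every calibration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}

Let $\Omega$ be an open subset of a smooth Riemannian manifold of dimension $m+n$, where $m\geq 2$ and $n\geq 1$. By a \emph{cycle} in $\Omega$ we mean an $m$-dimensional current $T$ with real coefficients, locally finite mass and $\partial T=0$. It is an \emph{integral cycle} if it is also integer rectifiable. Our references for currents are \cite{Fed,Simon}.

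\begin{definition}
A cycle $T$ is \emph{minimizing} in $\Omega$ if
\[
\|T\|(W)\leq \|T+\partial S\|(W)
\]
for every open $W\Subset\Omega$ and every real normal $(m+1)$-current $S$ with compact support in $W$.
\end{definition}

Solutions of the Plateau problem with real coefficients are minimizing away from their boundary. So are the cycles which realize the stable norm of a real homology class \cite{Fed74}. A third source of examples is the theory of Harvey and Lawson \cite{HL}. If $\varphi$ is a calibration, that is a closed $m$-form of comass one, then every \emph{positive $\varphi$-cycle} (a cycle with $\langle\varphi,\vec T\rangle=1$ $\|T\|$-almost everywhere) is minimizing. For the normalized powers of a K\"ahler form these are the closed strongly positive currents of complex analysis.

\begin{definition}
A cycle $T$ has \emph{density locally bounded below} if every point of $\Omega$ has a neighborhood in which the upper density $\Theta^{*m}(\|T\|,\cdot)$ is $\|T\|$-a.e.\ larger than a positive constant.

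A point of $\spt(T)$ is \emph{regular} if in a neighborhood of it $\spt(T)$ is a smooth embedded $m$-dimensional submanifold. The set of regular points is $\reg(T)$, and $\sing(T):=\spt(T)\setminus\reg(T)$.
\end{definition}

A minimizing cycle need not have any regular point, even when it is rectifiable: take $\sum_j 2^{-j}\cur{\pi_j}$, where the $\pi_j$ form a dense sequence of parallel planes with the same orientation. A lower bound on the density excludes this example. It is the standing hypothesis in Allard's regularity theory, and in complex geometry it forces a closed positive current to be a holomorphic chain. The problem addressed here is whether it has the same force for general minimizing cycles. The answer is affirmative.

\begin{theorem}\label{t:main}
Let $T$ be a minimizing cycle in $\Omega$ with density locally bounded below, and let $\{\Gamma_i\}$ be the connected components of $\reg(T)$. Then each $\Gamma_i$ can be oriented so that $\cur{\Gamma_i}$ is a minimizing integral cycle in $\Omega$, the family $\{\Gamma_i\}$ is locally finite, and there are real numbers $\theta_i>0$ such that
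\begin{equation}\label{e:main}
T=\sum_i\theta_i\cur{\Gamma_i}\,.
\end{equation}
Moreover, $\sum_i\cur{\Gamma_i}$ is a minimizing integral cycle with the same support as $T$.
\end{theorem}

The density hypothesis is clearly also necessary for this conclusion. To our knowledge, the following is what was known about cycles as in Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] In general, Allard's theorem \cite{All} shows that $\reg(T)$ is open and dense in $\spt(T)$. It does not show that $\Ha^m(\sing(T))=0$. See \cite{DPZ,White} for related results on chains with coefficients in a normed group.
\item[(b)] When the multiplicities are integers, $\sing(T)$ has dimension at most $m-2$ by Almgren's theorem \cite{Alm,DS3}.
\item[(c)] When $n=1$, the cycle is locally the derivative of a function of least gradient, and the coarea formula reduces the problem to the integral case, cf.\ \cite{BDG,Fed74}.
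\item[(d)] For closed positive currents in a complex manifold, \eqref{e:main} is due to King \cite{King} for integer densities and to Harvey and King \cite{HK} for densities bounded below. It was refined by Siu \cite{Siu}; see also \cite{TY}. The proofs use complex analysis in an essential way.
\end{itemize}

Theorem \ref{t:main} makes available for $T$ everything that is known about the supports of area minimizing integral currents. Combining it with \cite{Alm,DS3}, with \cite{DMS,KW} and with \cite{Chang,DSS}, respectively, we get the three assertions below. The dimension bound is optimal, as complex subvarieties show.

\begin{corollary}\label{c:reg}
Let $T$ be as in Theorem \ref{t:main}. Then $\sing(T)$ has Hausdorff dimension at most $m-2$, it is countably $(m-2)$-rectifiable, and it is discrete if $m=2$.
\end{corollary}

The next statement is the Harvey--King theorem for an arbitrary calibration. It covers, for instance, special Lagrangian, associative, coassociative and Cayley geometry.

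\begin{corollary}\label{c:cal}
Let $\varphi$ be a calibration. A positive $\varphi$-cycle is a locally finite positive combination of integral cycles calibrated by $\varphi$ if and only if its density is locally bounded below.
\end{corollary}

Finally, let $\alpha$ be either an $m$-dimensional integral homology class of a closed Riemannian manifold, or a smooth closed oriented $(m-1)$-dimensional submanifold of $\R^{m+n}$. Denote by $\M_\Z(\alpha)$ and $\M_\R(\alpha)$ the least mass of an integral, respectively real, current which represents $\alpha$ (in the first case) or has boundary $\alpha$ (in the second). Federer proved in \cite{Fed74} that $\M_\Z(k\alpha)/k\to\M_\R(\alpha)$ as $k\to\infty$. We can say exactly when the limit is attained.

\begin{corollary}\label{c:multiple}
There is a positive integer $k$ with $\M_\Z(k\alpha)=k\,\M_\R(\alpha)$ if and only if some real minimizer $T$ for $\alpha$ has density $\|T\|$-a.e.\ larger than a positive constant.
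\end{corollary}

In the complex case it is enough to assume that $T$ is rectifiable and that $\spt(T)$ has locally finite $\Ha^m$ measure \cite{TY}. We do not know whether this weaker hypothesis suffices in Theorem \ref{t:main}.

\subsection{Plan of the paper}
Section \ref{s:outline} describes the argument and Section \ref{s:notation} fixes the notation. In Section \ref{s:reductions} we state a local result, Theorem \ref{t:rounding}, whose proof occupies Sections \ref{s:cones}--\ref{s:criterion} and the beginning of Section \ref{s:final}. Theorem \ref{t:main} is derived from it in Section \ref{s:final}, and Section \ref{s:cor} deals with the corollaries.

\section{Rounding real multiplicities}\label{s:outline}

We do not adapt the proof of Almgren's theorem. We use its statement, and to do so we change the multiplicity of $T$ into an integer valued one, keeping the support and the orientation. Any cycle obtained in this way is automatically minimizing. The whole difficulty is to obtain a cycle. If the multiplicity took finitely many values, this would amount to finding a rational solution of a finite linear system. A priori, however, it takes infinitely many values, and sheets might exchange arbitrary amounts of multiplicity across a singular set of positive measure.

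Let $K$ be the set of points near which $\sing(T)$ is not $\Ha^{m-1}$-negligible, and let $q$ be the infimum of the density on $K$. Near a point where this infimum is almost attained, $T$ is close to a cone of density $q$ in every ball centered on $K$. We then proceed in three steps.
\begin{itemize}
\item[(1)] To each point $z\in\spt(T)\setminus K$ we attach a set $F(z)$ of multiplicities of nearby sheets. It has bounded cardinality and, crucially, it is locally constant in $z$.
\item[(2)] We round each of these finite sets to positive integers, so that every sum which is close to $q$ becomes exactly $Q$. The rounding depends on the set, but the integer $Q$ does not. On $K$ we use the multiplicity $Q$.
\item[(3)] The boundary of the resulting current can be filled with small mass in every ball. Since the fillings have integer coefficients, the boundary must vanish.
\end{itemize}

Several ingredients are classical. The dichotomy in Section \ref{s:cones} is the cone splitting principle behind Federer's dimension reduction, in the form used by Cheeger and Naber \cite{CN}. The approximation by Lipschitz multiple valued graphs on the set where the maximal function of the excess is small is due to Almgren \cite{Alm}, and we follow the scheme of De Lellis and Spadaro \cite{DS3}. Section \ref{s:criterion} combines a Calder\'on--Zygmund stopping time with the isoperimetric inequality.

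\section{Notation}\label{s:notation}

We write $\bB_r(x)$ for open balls of $\R^{m+n}$ and $B_r(\zeta)$ for open disks in an $m$-plane, omitting the center when it is the origin. The Lebesgue measure of a subset $A$ of an $m$-plane is $|A|$, and $\omega_m=|B_1|$. A rectifiable current is written $T=\theta\,\vec T\,\Ha^m\res M$ with \emph{positive} real multiplicity $\theta$. The product of $T$ with a Borel function $f$ is $fT$. Convergence of closed sets is local Hausdorff convergence. The space of unordered $Q$-tuples of points of $\R^n$ is $(\mathcal A_Q(\R^n),\mathcal G)$, as in \cite{DS1}.

Besides slicing \cite[4.3]{Fed}, the constancy theorem \cite[4.1.31]{Fed} and the isoperimetric inequality \cite[4.2.10]{Fed}, we use the following results.
\begin{itemize}
\item[(R)] A locally normal $m$-current whose upper $m$-density is positive almost everywhere is rectifiable with real multiplicity \cite[Theorem 32.1]{Simon}.
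\item[(S)] If the support of a flat $(m-1)$-chain meets an open set in an $\Ha^{m-1}$-null set, then the chain vanishes in that open set \cite[4.1.20]{Fed}.
\item[(L)] A Lipschitz map from a subset of $B_1$ to $\mathcal A_Q(\R^n)$ has a Lipschitz extension $u$ to $B_1$, whose constant is larger by at most a factor $C(m,n,Q)$ \cite[Theorem 1.7]{DS1}. The graph $\mathbf G_u$ is an integer rectifiable current without boundary in $B_1\times\R^n$ \cite{DS2}.
\item[(A)] The singular set of an area minimizing integral $m$-cycle in a smooth Riemannian manifold has Hausdorff dimension at most $m-2$ \cite{Alm,DS3}.
\end{itemize}

\section{Preliminary reductions}\label{s:reductions}

Let $T$ be as in Theorem \ref{t:main}. By (R) it is rectifiable. Comparing $T$ with its images under isotopies, we see that the associated varifold is stationary. Hence the monotonicity formula holds \cite{All,Simon}: locally there is a constant $C$ such that $e^{Cr}r^{-m}$ times the mass in the geodesic ball of radius $r$ is nondecreasing for small $r$. The density $\Theta(T,\cdot)$ therefore exists everywhere and is upper semicontinuous. In particular it is locally bounded below at \emph{every} point of $\spt(T)$, and $T=\theta\,\vec T\,\Ha^m\res\spt(T)$.

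\begin{lemma}\label{l:sub}
Let $T$ be minimizing, and let $f\geq0$ be a locally bounded Borel function. If $Z=fT$ is a cycle, then it is minimizing.
\end{lemma}

\begin{proof}
Fix $W\Subset\Omega$. Dividing $Z$ by a constant, we may assume $f\leq1$ on $W$. Then
\[
\|Z\|(W)+\|T-Z\|(W)=\|T\|(W)\leq\|T+\partial S\|(W)\leq\|Z+\partial S\|(W)+\|T-Z\|(W)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:components}
If $T$ is as in Theorem \ref{t:main} and $\Ha^{m-1}(\sing(T))=0$, then the conclusions of that theorem hold.
\end{lemma}

\begin{proof}
By the constancy theorem, $\vec T$ orients each $\Gamma_i$ and the multiplicity is a constant $\theta_i$ on it. This gives \eqref{e:main}. The current $\cur{\Gamma_i}$ has locally finite mass and its boundary is supported in $\sing(T)$. By (S) it is a cycle, and by Lemma \ref{l:sub} it is minimizing. By monotonicity, every $\Gamma_i$ which meets a given compact set has a definite amount of area in a fixed compact neighborhood of that set. The corresponding $\theta_i$ are bounded below, so there are finitely many of them. Finally, Lemma \ref{l:sub} with $f=1/\theta$ shows that $\sum_i\cur{\Gamma_i}$ is minimizing.
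\end{proof}

We will work in coordinates, under the following hypotheses. Whenever they are in force, balls, distances and masses are Euclidean, and the metric $g$ enters only through the word ``minimizing''.

\begin{assumption}\label{a:main}
We are given $q\geq1$, $\delta\in(0,10^{-2}]$ and a smooth metric $g$ on $U=\bB_{3/\delta}$ with $(1+\delta)^{-1}|v|\leq|v|_g\leq(1+\delta)|v|$. The current $T$ is a rectifiable minimizing cycle in $(U,g)$ with multiplicity $\theta\geq1$, and $K\subset\spt(T)$ is a relatively closed set containing $0$. Moreover:
\begin{itemize}
\item[(i)] every rectifiable minimizing cycle $Z$ with multiplicity at least $1$ in an open set $W\subset U$ satisfies
\begin{equation}\label{e:lower}
\|Z\|(\bB_r(x))\geq\tfrac12\omega_mr^m\qquad\text{if $x\in\spt(Z)$ and $\bB_r(x)\subset W$};
\end{equation}
\item[(ii)] $\|T\|(\bB_r(x))\leq(q+\delta)\omega_mr^m$ for all $x\in\bB_{1/\delta}$ and $r\leq1/\delta$;
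\item[(iii)] $\|T\|(\bB_r(y))\geq(q-\delta)\omega_mr^m$ for all $y\in K\cap\bB_{1/\delta}$ and $r\leq1/\delta$;
\item[(iv)] $\Ha^{m-1}(\sing(T)\setminus K)=0$.
\end{itemize}
\end{assumption}

\begin{theorem}[Rounding]\label{t:rounding}
For every $q\geq1$ there is $\delta=\delta(m,n,q)>0$ such that, under Assumption \ref{a:main}, there is a minimizing integral cycle $\hat T$ in $(\bB_1,g)$ with $\spt(\hat T)=\spt(T)\cap\bB_1$.
\end{theorem}

From now on, constants denoted by $C$ depend only on $m$, $n$ and $q$.

\section{Compactness and cones}\label{s:cones}

The first lemma is standard. We include the proof, which is short for real coefficients.

\begin{lemma}\label{l:compact}
Let $W\subset\R^{m+n}$ be open, and let $W_k$ be open sets which eventually contain each compact subset of $W$. Let $Z_k$ be cycles in $W_k$, minimizing for metrics which converge uniformly to the Euclidean one. Assume that they satisfy \eqref{e:lower} and that their masses are locally uniformly bounded. Then a subsequence converges weakly to a rectifiable minimizing cycle $Z$ in $W$ which satisfies \eqref{e:lower}. Moreover $\|Z_k\|\rightharpoonup\|Z\|$ and $\spt(Z_k)\to\spt(Z)$ in $W$.
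\end{lemma}

\begin{proof}
Let $Z$ be the weak limit of a subsequence, and fix $\chi\in C_c^\infty(W,[0,1])$. Mollifying the cycles $Z_k-Z$ and using the homotopy formula, we can write $Z_k-Z=R_k+\partial S_k$ near $\spt(\chi)$, with $\M(R_k)+\M(S_k)\to0$. Let $S$ be a normal current supported in the interior of $\{\chi=1\}$. Then
\[
Z_k+\partial(S-\chi S_k)=(1-\chi)Z_k+\chi(Z+\partial S)+\chi R_k+S_k\res d\chi\,,
\]
and minimality gives $\limsup_k\int\chi\,d\|Z_k\|\leq\int\chi\,d\|Z+\partial S\|$. Together with the lower semicontinuity of mass, the choice $S=0$ gives $\|Z_k\|\rightharpoonup\|Z\|$, and a general $S$ gives the minimality of $Z$. The bound \eqref{e:lower} passes to the limit. It yields the convergence of the supports and, by (R), the rectifiability of $Z$.
\end{proof}

Consider a sequence of pairs $(T,K)$ satisfying Assumption \ref{a:main} with the same $q$ and with $\delta=\delta_k\to0$. Apply to the $k$-th pair a map $x\mapsto(x-y_k)/r_k$, where $y_k\in K\cap\bB_{10}$ and $0<r_k\leq10$. We call the resulting sequence $(T_k,K_k)$ a \emph{blow-up sequence}.

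\begin{proposition}\label{p:cone}
Up to a subsequence, a blow-up sequence converges in $\R^{m+n}$ to a pair $(T_\infty,K_\infty)$, the convergence of the currents being as in Lemma \ref{l:compact}. Let $V$ be the linear span of $K_\infty$. Then $0\in K_\infty$ and
\begin{equation}\label{e:tangent}
x\wedge\vec T_\infty(x)=0\quad\text{and}\quad v\wedge\vec T_\infty(x)=0\qquad\text{for all $v\in V$ and $\|T_\infty\|$-a.e.\ $x$}.
\end{equation}
Moreover, either $\dim V\leq m-2$, or $T_\infty=q\cur{\pi}$ for an oriented $m$-plane $\pi\supset V$.
\end{proposition}

We will use the following observation twice. If $Z$ is a cycle and $X$ is a smooth vector field with $X\wedge\vec Z=0$ almost everywhere, then $Z$ is invariant under the flow of $X$. Indeed $Z(\mathcal L_X\omega)=Z(\iota_Xd\omega)+\partial Z(\iota_X\omega)=0$ for every test form $\omega$.

\begin{proof}
The convergence follows from Lemma \ref{l:compact}. By (ii) and (iii) of Assumption \ref{a:main}, we have $\|T_\infty\|(\bB_r(y))=q\,\omega_mr^m$ for all $y\in K_\infty$ and $r>0$. The monotonicity identity then gives $(x-y)\wedge\vec T_\infty(x)=0$ almost everywhere, for each such $y$. This proves \eqref{e:tangent}. Thus $T_\infty$ is a cone, invariant under translations along $V$.

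If $\dim V\geq m$, then \eqref{e:tangent} shows that $\dim V=m$ and that $T_\infty$ is supported in $V$. The constancy theorem concludes this case.

Assume $\dim V=m-1$. By \eqref{e:lower} the support of $T_\infty$ has locally finite $\Ha^m$ measure, so it consists of finitely many half-planes $H_i$ bounded by $V$. Hence $T_\infty=\sum_i\theta_i\cur{H_i}$, with $\theta_i>0$ and $\partial\cur{H_i}=\pm\cur V$. Both signs occur because $\partial T_\infty=0$. If $H_i$ and $H_j$ have opposite signs, then $\cur{H_i}+\cur{H_j}$ is minimizing by Lemma \ref{l:sub}, so $H_i\cup H_j$ is a plane. It follows that there is exactly one half-plane of each sign, and that $T_\infty$ is a plane with constant multiplicity, necessarily equal to $q$.
\end{proof}

\begin{definition}\label{d:flat}
Let $y\in K\cap\bB_2$, $r\leq10^{-2}$ and $\eps\in(0,\frac1{10})$. Translate and rescale so that $\bB_r(y)$ becomes $\bB_1$. We say that $\bB_r(y)$ is:
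\begin{itemize}
\item \emph{$\eps$-narrow} if $K\cap\overline\bB_2$ lies within distance $\eps$ of an $(m-2)$-plane;
\item \emph{$\eps$-flat} if there are an oriented $m$-plane $\pi$ through $0$ and a number $q_0$ with $|q_0-q|\leq\eps$ such that
\[
\spt(T)\cap\bC\subset\{|\p^\perp|\leq\eps\},\qquad \p_\sharp(T\res\bC)=q_0\cur{B_{30}},\qquad \|T\|(\bC)\leq q_0|B_{30}|+\eps\,.
\]
Here $\p$ and $\p^\perp$ are the orthogonal projections onto $\pi$ and $\pi^\perp$, and $\bC:=\{|\p|<30,\ |\p^\perp|<30\}$.
\end{itemize}
\end{definition}

In the original coordinates $\bC$ is contained in $\bB_3$. Proposition \ref{p:cone} and the constancy theorem give at once, arguing by contradiction:

\begin{corollary}\label{c:dichotomy}
Given $\eps$, if $\delta$ is small enough depending on $m,n,q,\eps$, then every ball as in Definition \ref{d:flat} is $\eps$-narrow or $\eps$-flat.
\end{corollary}

\section{The set of nearby multiplicities}\label{s:weights}

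By Assumption \ref{a:main}(iv), Lemma \ref{l:components} applies to $T$ in $U\setminus K$. For $t\geq1$ let $Z_t$ be the sum of the currents $\cur\Gamma$ over the components $\Gamma$ of $\reg(T)\setminus K$ on which $\theta=t$. Each $Z_t$ is an integral cycle in $U\setminus K$, minimizing by Lemma \ref{l:sub}, and $\sum_t\|Z_t\|\leq\|T\|$.

Set $d(x):=\dist(x,K)$ and $E:=(\spt(T)\cap\bB_3)\setminus K$. Observe that $d<3$ on $E$.

\begin{definition}
We say that $K$ is \emph{thin near} $z\in E$ if $K\cap\bB_{10d(z)}(z)$ lies within distance $d(z)/10$ of an affine $(m-2)$-plane. We set
\[
A(z):=\begin{cases}
\{x\in\bB_{3d(z)}(z):\ d(x)>d(z)/2\}&\text{if $K$ is thin near $z$,}\\
\bB_{d(z)/2}(z)&\text{otherwise,}
\end{cases}
\]
and
\[
F(z):=\{t:\ \spt(Z_t)\cap A(z)\neq\emptyset\}\,.
\]
\end{definition}

Thus, where $K$ is too thin to disconnect a plane we record the sheets all around it, and elsewhere only the sheets which run close to $z$.

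In both cases $A(z)\supset\bB_{d(z)/2}(z)$. In particular $\theta(z)\in F(z)$ when $z$ is regular. By Assumption \ref{a:main}(ii) we have $F(z)\subset[1,q+1]$. If $t\in F(z)$, then \eqref{e:lower} gives $\|Z_t\|(\bB_{4d(z)}(z))\geq\frac12\omega_m(d(z)/2)^m$. Therefore
\begin{equation}\label{e:N}
\#F(z)\leq N:=\lceil 2\cdot8^m(q+1)\rceil\,.
\end{equation}

\begin{proposition}\label{p:constant}
If $\delta$ is small enough depending on $m,n,q$, then $F(z)=F(z')$ for all $z,z'\in E$ with
\[
|z-z'|\leq\tfrac1{100}\max\{d(z),d(z')\}\,.
\]
\end{proposition}

\begin{proof}
Otherwise there are counterexamples with $\delta_k\to0$, points $z_k,z_k'$ and, by symmetry, numbers $t_k\in F(z_k)\setminus F(z_k')$. We form a blow-up sequence, taking as center a point of $K$ nearest to $z_k$ and as radius $d(z_k)$. We keep the same names for the rescaled objects. After passing to a subsequence, we may assume the following.
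\begin{itemize}
\item Proposition \ref{p:cone} applies, and $K_k$ is thin near $z_k$ either for all $k$ or for none.
\item $z_k\to z$ and $z_k'\to z'$. Then $|z|=\dist(z,K_\infty)=1$ and $|z-z'|\leq\frac1{99}$, so that $d':=\dist(z',K_\infty)$ belongs to $[\frac{98}{99},\frac{100}{99}]$.
\item $Z_{t_k}$ converges in $\R^{m+n}\setminus K_\infty$, as in Lemma \ref{l:compact}, to a rectifiable cycle $Z$ with $\|Z\|\leq\|T_\infty\|$.
\item Some points of $\spt(Z_{t_k})\cap A(z_k)$ converge to a point $w$. Then $\dist(w,K_\infty)\geq\frac12$ and $w\in\spt(Z)$.
\end{itemize}
We will find $w'\in\spt(Z)$ with a neighborhood contained in $A(z_k')$ for all large $k$. By the convergence of the supports this gives $t_k\in F(z_k')$, a contradiction.

\smallskip
\emph{First case: $\dim V\leq m-2$.} Then $K_k$ is thin near $z_k'$ for large $k$. The rectifiable current $Z$ is nonzero, so its support is not contained in $V$. Since $\|Z\|\leq\|T_\infty\|$, the approximate tangent planes of $Z$ and $T_\infty$ agree $\|Z\|$-almost everywhere. By \eqref{e:tangent}, the restriction of $Z$ to $\R^{m+n}\setminus V$ is invariant under dilations and under translations along $V$. Hence $\spt(Z)$ contains a unit vector $w'\in V^\perp$. It satisfies
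\[
\dist(w',K_\infty)=1>d'/2\qquad\text{and}\qquad|w'-z'|\leq2+\tfrac1{99}<3d'\,,
\]
as required.

\smallskip
\emph{Second case: $T_\infty=q\cur\pi$.} Now $z,z',w\in\pi$. Let $D$ be the component of $\pi\setminus K_\infty$ which contains $z$. It also contains $z'$, and we claim that $w\in D$.

If $K_k$ is not thin near $z_k$, the claim holds because $|w-z|\leq\frac12$. Otherwise $|w-z|\leq3$, and $K_\infty\cap\bB_{10}(z)$ lies within distance $\frac1{10}$ of an affine plane $L$ of dimension at most $m-2$. Projecting $L$, we may assume that $L\subset\pi$. Move $z$ and $w$ inside $\pi$ by $\frac14$, directly away from $L$. Neither point meets $K_\infty$ in the process. Join the two new points by a segment. Replace the part of the segment which lies in $\{\dist(\cdot,L)<\frac14\}$ by a path in $\pi\cap\{\dist(\cdot,L)=\frac14\}$ with the same projection on $L$. This is possible because $L$ has codimension at least $2$ in $\pi$. The resulting path stays in $\bB_5(z)$ and at distance at least $\frac14$ from $L$, so it avoids $K_\infty$. The claim follows.

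By the constancy theorem, $Z\res D$ is a constant multiple of $\cur D$. The constant is nonzero since $w\in\spt(Z)$. Hence $z'\in\spt(Z)$, and we can take $w'=z'$.
\end{proof}

\section{The rounded current}\label{s:rounded}

\begin{lemma}\label{l:round}
Given $N$ and $q\geq1$, there are integers $\Lambda\geq Q\geq1$ and $\eps_0\in(0,1)$ with the following property. For every $F\subset[1,q+1]$ with at most $N$ elements there is a map $\psi_F:F\to\{1,\dots,\Lambda\}$ such that, for all $t_1,\dots,t_l\in F$ (repetitions allowed),
\begin{equation}\label{e:round}
\Big|\sum_it_i-q\Big|\leq\eps_0\quad\Longrightarrow\quad\sum_i\psi_F(t_i)=Q\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the finite set of vectors $a\in\Z^N$ with nonnegative entries and $\sum_ja_j\leq q+1$. For $\tau\in[1,q+1]^N$ let $\mathcal I_\tau:=\{a\in\mathcal I:a\cdot\tau=q\}$. The linear system $a\cdot s=1$, $a\in\mathcal I_\tau$, has integer coefficients and the positive solution $\tau/q$. Hence it has a positive rational solution $s^\tau$. There are also $\eps_\tau\in(0,1)$ and a neighborhood $O_\tau$ of $\tau$ such that
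\[
|a\cdot\tau'-q|>\eps_\tau\qquad\text{for all $\tau'\in O_\tau$ and $a\in\mathcal I\setminus\mathcal I_\tau$}.
\]
Cover $[1,q+1]^N$ with finitely many $O_\tau$. Let $\eps_0$ be the least of the corresponding $\eps_\tau$, let $Q$ be a common denominator of the corresponding $s^\tau$, and let $\Lambda\geq Q$ bound the entries of the vectors $Qs^\tau$.

Given a nonempty $F$, list its elements as the first entries of a vector $\tau'\in[1,q+1]^N$. Choose a set $O_\tau$ of the cover which contains $\tau'$, and put $\psi_F(\tau'_j):=Qs^\tau_j$ for $j\leq\#F$. A sum as on the left of \eqref{e:round} has the form $a\cdot\tau'$ with $a\in\mathcal I$, and then $a\in\mathcal I_\tau$. Thus the rounded sum is $Q\,a\cdot s^\tau=Q$.
\end{proof}

We apply the lemma with the $N$ of \eqref{e:N}, and we fix one map $\psi_F$ for each $F$. Note that $Q$, $\Lambda$ and $\eps_0$ depend only on $m$ and $q$. From now on $\delta$ is so small that Proposition \ref{p:constant} holds.

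\begin{definition}
The \emph{rounded current} is $\hat T:=\hat\theta\,\vec T\,\Ha^m\res(\spt(T)\cap\bB_3)$, where
\[
\hat\theta(z):=\begin{cases}
Q&\text{if $z\in K$,}\\
\psi_{F(z)}(\theta(z))&\text{if $z\in\reg(T)\setminus K$.}
\end{cases}
\]
\end{definition}

By Proposition \ref{p:constant}, $\hat\theta$ is locally constant on $\reg(T)\cap E$. Hence $\hat T$ is an integer rectifiable current, and Lemma \ref{l:components}, applied in $\bB_3\setminus K$, shows that
\begin{equation}\label{e:offK}
\partial\hat T=0\quad\text{in }\bB_3\setminus K\,.
\end{equation}
Moreover $\hat T=fT$ in $\bB_3$, with $0<f\leq\Lambda$. It remains to prove that $\hat T$ has no boundary on $K$.

\section{Lipschitz approximation and small fillings}\label{s:lip}

\begin{proposition}\label{p:filling}
For every $\gamma>0$ the following holds if $\delta$ is small enough depending on $m,n,q,\gamma$. For all $y\in K\cap\bB_2$ and $r\leq10^{-2}$ there is an integer rectifiable current $R$ such that
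\[
\M(R)\leq\gamma r^m\qquad\text{and}\qquad\partial(\hat T-R)=0\ \text{ in }\bB_r(y)\,.
\]
\end{proposition}

We choose first a small $\eps\leq\eps_0$ and then $\delta$. We rescale $\bB_r(y)$ to $\bB_1$, and we treat separately the two alternatives of Corollary \ref{c:dichotomy}.

\subsection{Narrow balls}
Let $L$ be the $(m-2)$-plane of Definition \ref{d:flat}, and let $L_s$ be its $s$-neighborhood. Covering $L_{3\eps}\cap\bB_2$ with $C\eps^{2-m}$ balls of radius $\eps$, we obtain
\[
\|\hat T\|(L_{3\eps}\cap\bB_2)\leq C\eps^2\,.
\]
Let $\Phi$ be a map with Lipschitz constant at most $C$ which projects $L_{2\eps}$ onto $L$, equals the identity outside $L_{3\eps}$, and moves no point by more than $3\eps$. By \eqref{e:offK}, the boundary of $\Phi_\sharp(\hat T\res\bB_2)$ is supported, inside $\bB_1$, on $L$. By (S) it vanishes in $\bB_1$. Thus we can take
\[
R:=\hat T\res\bB_2-\Phi_\sharp(\hat T\res\bB_2)\,,
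\]
which has mass at most $C\eps^2$.

\subsection{Flat balls: the good set}
Let $\pi$, $q_0$ and $\bC$ be as in Definition \ref{d:flat}, and identify $\pi^\perp$ with $\R^n$. In the rest of this section $T$, $\hat T$ and their supports are restricted to $\bC$. For a Borel set $A\subset B_{30}$ define
\[
\e(A):=\|T\|(\p^{-1}(A))-q_0|A|=\int_{\p^{-1}(A)}\big(1-\langle\vec T,\vec\pi\rangle\big)\,d\|T\|\,.
\]
This is a nonnegative measure of total mass at most $\eps$. Let
\[
G:=\{\zeta\in B_1:\ \e(B_s(\zeta))\leq\sqrt\eps\,\omega_ms^m\ \text{ for all }s\leq20\}\,.
\]
The weak type maximal inequality gives
\begin{equation}\label{e:bad}
|B_1\setminus G|+\|T\|(\p^{-1}(B_1\setminus G))\leq C\sqrt\eps\,.
\end{equation}

\begin{lemma}\label{l:height}
If $\eps$ and $\delta$ are small enough depending on $m,n,q$, the following holds. Let $\zeta\in G$, $0<s\leq6$ and $y'\in K\cap\bC$, with $|\p(y')-\zeta|\leq s$. Then
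\[
|\p^\perp(x-y')|\leq\frac s{200}\qquad\text{for all $x\in\spt(T)$ with $|\p(x)-\zeta|\leq s$}.
\]
\end{lemma}

\begin{proof}
Take counterexamples with $\eps_k,\delta_k\to0$ and, after rotations, with the same $\pi$. Form the blow-up sequence with centers $y'$ and radii $s$, and let $\zeta_k\in\overline B_1$ and $x_k$ be the rescaled points. The rescaled measures $\e$ of the disks $B_2(\zeta_k)\supset B_1$ tend to $0$. Hence $\vec T_\infty=\vec\pi$ almost everywhere in $\bB_1$. By \eqref{e:tangent} the cone $T_\infty$ is supported in $\pi$, so that $T_\infty=q\cur\pi$.

It follows that the mass of $T_k$ in $\p^{-1}(B_2(\zeta_k))\cap\{|\p^\perp|<\frac1{400}\}$ tends to $q\,\omega_m2^m$. On the other hand, by the definition of $G$, the whole mass over $B_2(\zeta_k)$ inside the rescaled cylinder is at most $(q+o(1))\omega_m2^m$. The ball $\bB_{1/400}(x_k)$ lies in this second region and is disjoint from the first. Its mass therefore tends to $0$, which contradicts \eqref{e:lower}.
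\end{proof}

\subsection{Flat balls: the slices}
Let $G'\subset G$ be the set of those $\zeta$ with the following properties:
\begin{itemize}
\item the slices of $T$ and $\hat T$ by $\p$ at $\zeta$ exist as limits of averages over the disks $B_s(\zeta)$;
\item they are the finite sums $\sum_i\sigma_i\theta(x_i)\cur{x_i}$ and $\sum_i\sigma_i\hat\theta(x_i)\cur{x_i}$ over the points $x_i\in\spt(T)\cap\p^{-1}(\zeta)$, with the same signs $\sigma_i$;
\item no $x_i$ belongs to $\sing(T)\setminus K$.
\end{itemize}
By \cite[4.3.8]{Fed} and Assumption \ref{a:main}(iv), $|G\setminus G'|=0$.

Fix $\zeta\in G'$. The slice of $T$ has total multiplicity $q_0$ and mass at most $q_0+\sqrt\eps$. Since $\theta\geq1$, all signs $\sigma_i$ are positive, and $\sum_i\theta(x_i)=q_0$. We claim that
\begin{equation}\label{e:Q}
\sum_i\hat\theta(x_i)=Q\,.
\end{equation}
If some $x_i$ belongs to $K$, then Lemma \ref{l:height} with $s\downarrow0$ shows that it is the only point over $\zeta$, and \eqref{e:Q} holds by definition. Otherwise, let $y'$ be a point of $K$ nearest to $x_1$. Since $0\in K$, we have $d(x_1)\leq2$ and $y'\in\bC$. Lemma \ref{l:height} with $s=d(x_1)$ gives $|x_i-x_1|\leq d(x_1)/100$ for all $i$. By Proposition \ref{p:constant}, all the sets $F(x_i)$ coincide. Since $|q_0-q|\leq\eps_0$, \eqref{e:Q} follows from \eqref{e:round}.

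We can therefore define
\[
u:G'\to\mathcal A_Q(\R^n)\,,\qquad u(\zeta):=\sum_i\hat\theta(x_i)\cur{\p^\perp(x_i)}\,.
\]

\subsection{Flat balls: Lipschitz estimate}
Let $\zeta,\zeta'\in G'$ be distinct and set $\rho:=|\zeta-\zeta'|\leq2$. We show that $\mathcal G(u(\zeta),u(\zeta'))\leq C\rho$. If $K\cap\bC$ meets $\p^{-1}(B_{3\rho}(\zeta))$, this follows from Lemma \ref{l:height} with $s=3\rho$.

Otherwise, by \eqref{e:offK}, $\hat T$ has no boundary over $B_{3\rho}(\zeta)$. The mass of $T$ over this disk is at most $C\rho^m$, because $\zeta\in G$. By \eqref{e:lower}, the part of $\spt(T)$ over $B_{2\rho}(\zeta)$ is covered by at most $C$ closed balls of radius $\rho$. Let $O_j$ be the connected components of the union of their projections to $\R^n$. They are disjoint compact sets of diameter at most $C\rho$.

Each current $\hat T\res(B_{2\rho}(\zeta)\times O_j)$ is a cycle in $B_{2\rho}(\zeta)\times\R^n$, so its projection is a constant multiple of $\cur{B_{2\rho}(\zeta)}$. Since the slices at $\zeta$ and $\zeta'$ are limits of averages, $u(\zeta)$ and $u(\zeta')$ have the same number of points in each $O_j$. The estimate follows.

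\subsection{Flat balls: conclusion}
Extend $u$ to $B_1$ by (L), and set
\[
R:=\hat T\res\p^{-1}(B_1)-\mathbf G_u\,.
\]
Then $\partial(\hat T-R)=0$ in $\bB_1$. By \eqref{e:bad}, the mass of $R$ over $B_1\setminus G'$ is at most $C\sqrt\eps$.

Almost all slices of $R$ over $G'$ vanish. By the area formula, the part of $R$ over $G'$ is thus concentrated where the tangential Jacobian of $\p$ is zero. The Lipschitz graph $\mathbf G_u$ has no mass there, and the mass of $\hat T$ there is at most $\Lambda\,\e(B_1)\leq\Lambda\eps$. Hence $\M(R)\leq C\sqrt\eps$. Choosing $\eps$ small in terms of $\gamma$ completes the proof of Proposition \ref{p:filling}. \qed

\section{A vanishing criterion for boundaries}\label{s:criterion}

The next statement does not involve minimality. It depends on the fillings having integer coefficients.

\begin{proposition}\label{p:criterion}
There is $\gamma_0=\gamma_0(m,n)>0$ with the following property. Let $S$ be an $m$-current in $\bB_2$ and let $r_0\in(0,1)$. Assume that for every $x\in\bB_1$ and $r\leq r_0$ there is an integer rectifiable current $R$ with $\M(R)\leq\gamma_0r^m$ and $\partial(S-R)=0$ in $\bB_r(x)$. Then $\partial S=0$ in $\bB_1$.
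\end{proposition}

\begin{proof}
We use a constant $a\in(0,\omega_m)$, fixed below, and we assume $\gamma_0\leq2^{-m-2}a$.

\smallskip
\emph{Step 1.} There is $\kappa=\kappa(m)\in(0,1)$ with the following property. Let $R$ be integer rectifiable, with $\partial(S-R)=0$ in $\bB_s(x_0)\subset\bB_1$. Set $\ell:=(\M(R)/a)^{1/m}$, and assume $2\ell<\min\{s,r_0\}$. Then there is an integer rectifiable $R'$ such that
\[
\M(R')\leq\kappa\,\M(R)\qquad\text{and}\qquad\partial(S-R')=0\ \text{ in }\bB':=\bB_{s-2\ell}(x_0)\,.
\]

At $\|R\|$-a.e.\ $x\in\bB'$ the density of $R$ is at least $1$. For such $x$ there is a largest radius $r_x\in(0,\ell]$ with $\|R\|(\overline\bB_{r_x}(x))\geq a\,r_x^m$. By the $5r$-covering theorem we can select points $x_i$, with radii $r_i:=r_{x_i}$, so that the balls $\overline\bB_{2r_i}(x_i)$ are disjoint and the balls $\overline\bB_{10r_i}(x_i)$ cover $\|R\|$-almost all of $\bB'$. Set $\mu:=a\sum_ir_i^m$. By the maximality of the $r_i$,
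\begin{equation}\label{e:vitali}
\|R\|(\bB')\leq10^m\mu\,.
\end{equation}

Let $R_i$ be the current given by the hypothesis for $\bB_{2r_i}(x_i)$. In this ball $R-R_i$ is an integral cycle of mass at most $2a(2r_i)^m$. Hence there is $t_i\in(r_i,2r_i)$ such that, with $\bB^i:=\bB_{t_i}(x_i)$, the boundary of $(R-R_i)\res\bB^i$ is an integral current of mass at most $2^{m+1}a\,r_i^{m-1}$. By the isoperimetric inequality, it also bounds an integral current $P_i$ with
\[
\M(P_i)\leq C(m,n)\,a^{m/(m-1)}r_i^m\,.
\]
We fix $a$ so that the right hand side is at most $\frac a4r_i^m$. Then $\M(R_i)+\M(P_i)\leq\frac a2r_i^m$.

The current
\[
R'':=R\res\Big(\R^{m+n}\setminus\bigcup_i\bB^i\Big)+\sum_i\big(R_i\res\bB^i+P_i\big)
\]
has the same boundary as $R$, the series being convergent in mass. Let $R':=R''\res\bB'$. Since $\|R\|(\bB^i)\geq a\,r_i^m$, we have $\M(R')\leq\M(R)-\mu/2$. By \eqref{e:vitali} we also have $\M(R')\leq(10^m+1)\mu$. Eliminating $\mu$ gives the claim.

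\smallskip
\emph{Step 2.} Let $\bB_r(x_0)\subset\bB_1$ with $r\leq r_0$. Start from the current given by the hypothesis for this ball, and iterate Step 1. The $j$-th current has mass at most $\kappa^j\gamma_0r^m$, and the total loss of radius is at most
\[
2r\,(\gamma_0/a)^{1/m}\sum_{j\geq0}\kappa^{j/m}\,.
\]
This is less than $r/2$ if $\gamma_0$ is small, so the iteration never stops. Thus, in $\bB_{r/2}(x_0)$, $\partial S$ is the boundary of currents of arbitrarily small mass, and it vanishes there.
\end{proof}

\section{Final contradiction argument}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:rounding}]
Choose $\delta$ so that Proposition \ref{p:filling} holds with $\gamma=2^{-m}\gamma_0$. We check the hypothesis of Proposition \ref{p:criterion} for $S=\hat T$ and $r_0=\frac1{200}$. Let $x\in\bB_1$ and $r\leq r_0$. If $\bB_r(x)$ does not meet $K$, we take $R=0$, by \eqref{e:offK}. If it contains a point $y\in K$, we apply Proposition \ref{p:filling} to $\bB_{2r}(y)\supset\bB_r(x)$.

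Thus $\hat T$ is an integral cycle in $\bB_1$. Since $\hat T=fT$ with $0<f\leq\Lambda$, it has the same support as $T$ there, and it is minimizing by Lemma \ref{l:sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $K$ be the set of points $x\in\Omega$ such that $\Ha^{m-1}(\sing(T)\cap W)>0$ for every neighborhood $W$ of $x$. It is a relatively closed subset of $\spt(T)$, and $\Ha^{m-1}(\sing(T)\setminus K)=0$. By Lemma \ref{l:components} it suffices to show that $K$ is empty.

Assume that it is not. Replace $\Omega$ by a neighborhood of a point of $K$ and multiply $T$ by a constant, so that $\Theta(T,\cdot)\geq1$ on $\spt(T)$. Let
\[
q:=\inf_K\Theta(T,\cdot)\geq1\,,
\]
and let $\delta=\delta(m,n,q)$ be given by Theorem \ref{t:rounding}. Choose $x_0\in K$ with $\Theta(T,x_0)<q+\delta/2$. Take normal coordinates at $x_0$ and dilate them by a large factor.

If the factor is large enough, Assumption \ref{a:main} holds. Indeed, the metric is then as close to the Euclidean one as we wish. Conditions (i) and (iii) follow from the monotonicity formula and the lower bounds $1$ and $q$ on the respective densities. For (ii), fix a small geodesic ball around $x_0$ in which the mass ratio is less than $q+\delta/2$. Every much smaller ball centered close to $x_0$ can be compared, by monotonicity, with a concentric ball which is contained in the fixed one and has almost the same radius. Condition (iv) holds by the definition of $K$.

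By Theorem \ref{t:rounding}, near $x_0$ the set $\spt(T)$ is the support of an area minimizing integral cycle. By (A), $\sing(T)$ has dimension at most $m-2$ near $x_0$. This contradicts $x_0\in K$.
\end{proof}

\section{Proof of the corollaries}\label{s:cor}

Corollary \ref{c:reg} follows by applying the results quoted before it to $\sum_i\cur{\Gamma_i}$, which has the same singular set as $T$. In Corollary \ref{c:cal}, each $\Gamma_i$ is oriented by $\vec T$ and is therefore calibrated by $\varphi$. Conversely, calibrated cycles add without cancellation of mass, so a locally finite positive combination of integral ones has density locally bounded below.

\begin{proof}[Proof of Corollary \ref{c:multiple}]
If $Z$ is an integral minimizer for $k\alpha$ with mass $k\,\M_\R(\alpha)$, then $Z/k$ is a real minimizer for $\alpha$ with density at least $1/k$ almost everywhere.

Conversely, let $T$ be a real minimizer with density bounded below, and assume first that $\alpha$ is a homology class. The manifold is compact, so the sum \eqref{e:main} is finite. The condition that $\sum_i\lambda_i\cur{\Gamma_i}$ represent $\alpha$ in real homology is a linear system with rational coefficients, and $\lambda_i=\theta_i$ solves it. Hence it has a positive rational solution $(\lambda_i)$. The cycle $T':=\sum_i\lambda_i\cur{\Gamma_i}$ is minimizing by Lemma \ref{l:sub}, so $\M(T')=\M_\R(\alpha)$. For a suitable $k$, which clears denominators and torsion, $kT'$ is an integral cycle in the class $k\alpha$.

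Assume next that $\alpha$ is a boundary. Apply Theorem \ref{t:main} in $\R^{m+n}\setminus\alpha$, noting that $\|T\|(\alpha)=0$. By the constancy theorem, $\partial\cur{\Gamma_i}$ is an integer combination of the components of $\alpha$. It is nonzero, since otherwise removing $\theta_i\cur{\Gamma_i}$ from $T$ would decrease the mass without changing the boundary. Testing with fixed forms dual to the components of $\alpha$, we obtain a positive lower bound for $\Ha^m(\Gamma_i)$ which does not depend on $i$. Since the $\theta_i$ are bounded below, the sum \eqref{e:main} is again finite. As before, there are positive rationals $\lambda_i$ such that $T':=\sum_i\lambda_i\cur{\Gamma_i}$ has boundary $\alpha$. The inequality in the proof of Lemma \ref{l:sub} shows that $T'$ has least mass among real currents with this boundary, and we conclude by clearing denominators.
\end{proof}

\end{document}
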